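\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=false]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newcommand{\M}{\mathbb M}
\newcommand{\V}{\mathbb V}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\cpt}{\hookrightarrow\hookrightarrow}
\renewcommand{\d}{\,\mathrm d}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A sharp threshold for IBV solutions]{Inertial Balanced Viscosity solutions in infinite dimension: a sharp threshold and the structure of jumps}
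\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Riva, Scilla and Solombrino proved that slowly loaded second order systems with dry friction converge to Inertial Balanced Viscosity (IBV) solutions, under ten assumptions on the nonconvex energy. We show that the first five already give the energy balance, up to a diffuse defect and with a relaxed jump cost which coincides with theirs under their assumptions. For the energy space $W^{1,p}_0(\Omega)$, $\Omega\subset\R^d$, and friction in $L^1$, the defect vanishes for all energies if and only if $p\ge d$. For $p<d$ we construct a counterexample satisfying nine of the ten assumptions. For semilinear systems we resolve each jump into stable states and heteroclinic orbits, and we obtain precise IBV solutions, also from the time-discrete scheme, without requiring the viscosity to control the energy norm. This covers the damped wave equation with a double-well potential.
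\end{abstract}

\maketitle

{\small
\noindent{\bf Keywords:} Inertial Balanced Viscosity solutions, rate-independent systems, slow loading, defect measure, heteroclinic orbits, minimizing movements.\par
\noindent{\bf 2020 MSC:} 35A15, 35B25, 49J40, 70G75.}

\tableofcontents

\section{Introduction}

We study the limit as $\eps\to0$ of the second order Cauchy problem
\begin{equation}\label{main}
\begin{cases}
\eps^2\M\ddot u^\eps(t)+\eps\V\dot u^\eps(t)+\partial\RR(\dot u^\eps(t))+\partial\E(t,u^\eps(t))\ni0\quad\text{in }U^*,\text{ for a.e. }t\in[0,T],\\
u^\eps(0)=u_0^\eps\in D,\qquad \dot u^\eps(0)=u_1^\eps\in V.
\end{cases}
\end{equation}
Four spaces $U\hookrightarrow V\hookrightarrow W\hookrightarrow Z$ are involved. They correspond to the energy $\E$, whose domain is $D\subseteq U$, to the viscosity $\V$, to the mass $\M$, and to the one-homogeneous dissipation $\RR$. The basic model is the damped wave equation with dry friction
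\begin{equation}\label{wave}
\eps^2\ddot u^\eps+\eps\dot u^\eps+{\rm Sign}(\dot u^\eps)-\Delta u^\eps+\mc W'(u^\eps)\ni f,
\end{equation}
where $\mc W$ is a double-well potential, $U=H^1_0(\Omega)$, $V=W=L^2(\Omega)$ and $Z=L^1(\Omega)$. Setting $\eps=0$ in \eqref{main} gives the rate-independent system
\begin{equation}\label{ri}
\partial\RR(\dot u(t))+\partial\E(t,u(t))\ni0,\qquad u(0)=u_0.
\end{equation}

When $\E$ is not convex, solutions of \eqref{ri} may jump, and one has to specify the energy that a jump dissipates. Energetic solutions \cite{MT} charge the $\RR$-distance between its endpoints. Balanced Viscosity solutions \cite{MRS12,MRS16} charge a cost inherited from \eqref{main} with $\M=0$. Inertia was included, in finite dimension, in \cite{GR} for convex energies and in \cite{RSS1} for nonconvex ones. The latter paper introduced \emph{Inertial Balanced Viscosity (IBV) solutions}: locally stable curves which satisfy
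\begin{equation}\label{IBV}
\E(t,u^+(t))+V_\RR(u_{\rm co};s,t)+\!\!\sum_{r\in J_u^{\rm e}\cap[s,t]}\!\!c(r;u^-(r),u^+(r))=\E(s,u^-(s))+\int_s^t\partial_t\E(r,u(r))\d r,
\end{equation}
with a cost $c$ depending on both $\M$ and $\V$.

To our knowledge, the best result in infinite dimension is due to Riva, Scilla and Solombrino \cite[Theorem~4.12]{RSS}. They prove that limits of \eqref{main} are IBV solutions under the conditions (E1)--(E10) recalled in Section~\ref{sec:setting}. For convex energies they only need (E1)--(E5). Among the others, (E10) is a compactness property in $Z^*=L^\infty(\Omega)$, which usually calls for elliptic regularity. Their cost is defined through approximate transitions, and a solution is called \emph{precise} if these can start and end at rest exactly at $u^\pm(r)$. Precise solutions, and the convergence of the time-discrete scheme, are obtained for $D=U=V$. This leaves out \eqref{wave}.

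The statement one would like to have is that (E1)--(E5) suffice in the nonconvex case as well. We show that this is false in general, and we determine for which Sobolev energy spaces the obstruction occurs.
\begin{itemize}
\item Under (E1)--(E5) alone, the limit is locally stable and the energies converge at every continuity point. The balance \eqref{IBV} holds on $[0,T)$ with a relaxed cost $\bar c$ and with an additional nonatomic measure $\nu\ge0$ (Theorem~\ref{thm:general}). Conditions (E6), (E8) and (E9) serve only to prove $\bar c=c$, and (E7) follows from (E6).
\item The defect $\nu$ vanishes under a condition weaker than (E9) and (E10) together. It holds for \emph{every} energy if $|w|_W^2\le C\|w\|_Z\|w\|_U$. It also holds for Allen--Cahn, $p$-Laplace and elastic energies in any dimension, with no regularity theory.
\item For $U=W_0^{1,p}(\Omega)$, $W=L^2(\Omega)$ and $Z=L^1(\Omega)$ the above inequality holds when $p\ge d$, and this threshold is sharp. For every $p<d$ we construct an energy satisfying (E1)--(E9) and solutions of \eqref{main} none of whose limits is an IBV solution (Theorem~\ref{thm:counter}). This happens even with $D=U=V=H^1_0(\Omega)$, $d\ge3$.
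\item For semilinear systems, each jump consists of stable states and of countably many orbits of \eqref{main} with $\eps=1$ and frozen energy (Theorem~\ref{thm:chain}). We obtain precise IBV solutions without assuming $D=U=V$, from \eqref{main} and from its discretization (Theorems~\ref{thm:precise} and~\ref{thm:discrete}). For \eqref{wave}, the cost of a jump can be computed with no approximation parameter at all.
\end{itemize}
The points that remain open are listed in Remark~\ref{rmk:open}.

Several ideas come from earlier work. The time-averaged stability inequality and the use of rescaled solutions as transitions are from \cite{RSS}. Our substitute for (E10) is a weak form of the uniform subdifferentiability of \cite{MRS16}, where G\aa rding inequalities and the splitting of first order jumps into sliding and viscous parts also appear. Reparametrizing jumps goes back to \cite{EM}. Chains of second order heteroclinics were found in \cite{Ago,SS}, in finite dimension and without friction. We rule out loss of energy along them in the spirit of Ball's energy method \cite{Ball}. For gradient flows without friction, diffuse dissipation is excluded in \cite{ARS} by a rectifiability assumption on the critical set. Our counterexample is a dynamic version of Whitney's function which is not constant on an arc of critical points \cite{Whi}, built on a curve of Assouad type \cite{Ass}.

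\subsection{Plan of the paper}
Sections~\ref{sec:notation} and~\ref{sec:setting} contain the notation and the assumptions. The results are stated in Section~\ref{sec:IBV} and applied in Section~\ref{sec:examples}. We treat general energies in Section~\ref{sec:limit}, semilinear systems in Section~\ref{sec:semilinear}, the counterexample in Section~\ref{sec:counter}, and the discrete scheme in Section~\ref{sec:discrete}. Appendix~\ref{app} contains a chain rule.

\section{Notation and preliminaries}\label{sec:notation}

All duality products are written $\la\cdot,\cdot\ra$. We denote by $\overline B^X_r$ the closed ball of $X$ with centre $0$ and radius $r$, and by $\cpt$ a compact embedding. The subscript in $C_{\rm w}$ refers to weak continuity. The letter $C$ stands for constants which may change from line to line.

A function $u\in BV([0,T];Z)$ has one-sided limits $u^\pm(t)$, with the convention $u^-(0)=u(0)$, $u^+(T)=u(T)$. Its discontinuity set is $J_u$, and $J_u^{\rm e}:=\{t:u^-(t)\ne u^+(t)\}$. The $\RR$-variation $V_\RR(u;s,t)$ is the supremum of $\sum_i\RR(u(t_i)-u(t_{i-1}))$ over the partitions of $[s,t]$. If $u_{\rm co}$ is the continuous part of $u$, then $V_\RR(u_{\rm co};0,\cdot)$ is the continuous part of the monotone function $V_\RR(u;0,\cdot)$; see \cite[Section~2.2]{RSS}.

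\section{Abstract setting}\label{sec:setting}

\subsection{Functional framework}
We work in the framework of \cite{RSS}. The space $U$ is a separable reflexive Banach space, $V$ and $W$ are Hilbert spaces, and $Z$ is a Banach space. The embeddings $U\hookrightarrow V\hookrightarrow W\hookrightarrow Z$ are dense, $U\cpt W$, and $W$ is identified with $W^*$. By Ehrling's lemma, for every $\delta>0$,
\begin{equation}\label{ehrling}
|w|_W\le\delta\|w\|_U+C_\delta\|w\|_Z\qquad\text{for all }w\in U.
\end{equation}
Thus, on bounded subsets of $U$, convergence in $Z$, convergence in $W$ and weak convergence in $U$ are equivalent.

The mass $\M$ is an automorphism of $U^*$ which restricts to a bounded, symmetric and coercive operator on $W$. The viscosity $\V\colon V\to V^*$ is bounded, symmetric and coercive. They induce equivalent norms $|\cdot|_\M$, $|\cdot|_\V$, $|\cdot|_{\V^{-1}}$ on $W$, $V$, $V^*$. The dissipation $\RR$ is convex and positively one-homogeneous, with $\rho_1\|z\|_Z\le\RR(z)\le\rho_2\|z\|_Z$ for some $\rho_1,\rho_2>0$. The set $K:=\partial\RR(0)$ is bounded in $Z^*$, closed and convex in $W$, and
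\[
\partial\RR(z)=\{\eta\in K:\la\eta,z\ra=\RR(z)\}.
\]

\subsection{Potential energy}
The energy $\E\colon[0,T]\times U\to[0,+\infty]$ has domain $[0,T]\times D$, and $\partial\E(t,u)\subseteq U^*$ is its Fr\'echet subdifferential in $u$. \emph{The following five conditions are assumed throughout.}
\begin{enumerate}[label=\textup{(E\arabic*)}]
\item $\E(t,\cdot)$ is weakly lower semicontinuous in $U$.
\item For $u\in D$ the map $\E(\cdot,u)$ is absolutely continuous. There is $b\in L^1(0,T)$ such that $|\partial_t\E(t,u)|\le b(t)(\E(t,u)+1)$ for a.e.\ $t$ and all $u\in D$.
\item The sublevels of $\E(0,\cdot)$ are bounded.
\item For each $M$ there are $b_M\in L^1(0,T)$ and a modulus of continuity $\omega_M$ such that $|\partial_t\E(t,u_1)-\partial_t\E(t,u_2)|\le b_M(t)\omega_M(|u_1-u_2|_W)$ for a.e.\ $t$ and all $u_1,u_2\in\{\E(0,\cdot)\le M\}$.
\item For some $\lambda\ge0$ all the maps $\E(t,\cdot)+\frac\lambda2|\cdot|_W^2$ are convex.
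\end{enumerate}
By Gr\"onwall's lemma, $\E(t,u)+1\le e^{|\int_s^tb|}(\E(s,u)+1)$. Hence $\E$ is jointly weakly lower semicontinuous, and it is continuous in $t$ uniformly on sublevels. By \cite[Lemma~2.1]{RSS}, every $\xi\in\partial\E(t,u)$ satisfies
\begin{equation}\label{subgrad}
\E(t,x)\ge\E(t,u)+\la\xi,x-u\ra-\tfrac\lambda2|x-u|_W^2\qquad\text{for all }x\in U.
\end{equation}
Let $\mc S:=\{(t,u):K+\partial\E(t,u)\ni0\}$ be the set of \emph{locally stable} pairs. By \cite[Lemma~4.9]{RSS}, $(t,u)\in\mc S$ if and only if
\begin{equation}\label{stab}
\E(t,u)\le\Phi(t,u;x):=\E(t,x)+\RR(x-u)+\tfrac\lambda2|x-u|_W^2\qquad\text{for all }x\in D.
\end{equation}
Passing to the limit in \eqref{stab}, and then testing with the limit point, we get
\begin{equation}\label{closed}
(t_n,u_n)\in\mc S,\ t_n\to t,\ u_n\wto u\quad\Longrightarrow\quad(t,u)\in\mc S,\ \ \E(t_n,u_n)\to\E(t,u).
\end{equation}

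The remaining conditions of \cite{RSS} will be assumed only where stated.
\begin{enumerate}[label=\textup{(E\arabic*)},start=6]
\item The elements of $\partial\E$ are uniformly bounded in $U^*$ on each sublevel of $\E$.
\item $\E(t,\cdot)$ is strongly continuous on $D$.
\item If $u_n\wto u\in D$ and $\E(t,u_n)\to\E(t,u)$, then $u_n\to u$ in $U$.
\item For each $M$ there is a modulus of continuity $\widetilde\omega_M$ such that $\partial\E(t,u)\subseteq\partial\E(s,u)+\overline B^{Z^*}_{\widetilde\omega_M(|t-s|)}$ for all $s,t$ and all $u\in\overline B^U_M$.
\item For each $M$, the set of those $u$ such that $\E(0,u)+\|\xi\|_{Z^*}\le M$ for some $\xi\in\partial\E(0,u)\cap Z^*$ is precompact in $Z^*$.
\end{enumerate}

\begin{lemma}\label{lem:E7}
Assume \textup{(E6)}. For each $M$ there is $C$ such that $\E(t,z)\le\E(t,u)+C\|z-u\|_U$ whenever $\E(t,u)\le M$ and $\|z-u\|_U\le1/C$. In particular $D$ is open, \textup{(E7)} holds, and on $D$ the map $\E(t,\cdot)$ is locally Lipschitz with nonempty subdifferential.
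\end{lemma}
\begin{proof}
Let $C$ exceed the bound in (E6) for the level $M+1$, and let $x$ minimize $\E(t,\cdot)+C\|\cdot-z\|_U$. Then $\E(t,x)\le\E(t,u)+C\|z-u\|_U\le M+1$. The point $x$ is still a minimizer after adding $\frac\lambda2|\cdot-x|_W^2$, so the convex sum rule applies. If $x\ne z$, it gives an element of $\partial\E(t,x)$ of norm $C$, which is impossible. Hence $x=z$. The other claims follow from (E1), (E5) and the properties of continuous convex functions.
\end{proof}

\subsection{Slope condition and semilinearity}
We replace (E10) with a condition which involves only \emph{strongly} convergent sequences of stable states.
\begin{enumerate}[label=\textup{(E10$'$)}]
\item (\textbf{Slope along stable states}) If $(t_n,u_n)\in\mc S$, $t_n\to t$, $u_n\to u$ in $U$ and $u_n\ne u$, then
\[
\limsup_{n\to\infty}\frac{\E(t,u)-\E(t,u_n)}{\RR(u_n-u)}\le1.
\]
\end{enumerate}
One way to check it is through the following inequality, where $q\ge2$.
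\begin{enumerate}[label=\textup{(G$_q$)}]
\item (\textbf{G\aa rding inequality}) For each $M$ there is $\kappa>0$ such that, for $u,x\in\overline B^U_M$, the term $\kappa\|x-u\|_U^q$ can be added to the right-hand side of \eqref{subgrad}.
\end{enumerate}

\begin{prop}\label{prop:criteria}
Condition \textup{(E10$'$)} holds in each of the following cases:
\begin{enumerate}[label=\textup{(\alph*)}]
\item \textup{(E9)} and \textup{(E10)} hold;
\item $|w|_W^2\le C\|w\|_Z\|w\|_U$ for all $w\in U$;
\item \textup{(G$_2$)} holds;
\item \textup{(G$_q$)} holds, and $|w|_W\le C\|w\|_Z^{1-\vartheta}\|w\|_U^\vartheta$ on $U$ for some $\vartheta\in(0,1)$ with $2(1-\vartheta)+2\vartheta/q>1$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that (E10$'$) fails, and set $w_n:=u_n-u$. Use \eqref{subgrad} or (G$_q$) with $-\xi\in K$. Along a subsequence, for some $\delta>0$,
\begin{equation}\label{fail}
\delta\|w_n\|_Z+\kappa\|w_n\|_U^q\le\tfrac\lambda2|w_n|_W^2,
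\end{equation}
where $\kappa=0$ in cases (a) and (b). In case (a), the energies of $u_n$ are bounded by \eqref{closed}, and by (E9) the sets $\partial\E(0,u_n)$ meet a fixed ball of $Z^*$. So $w_n\to0$ in $Z^*$, and $|w_n|_W^2\le\|w_n\|_{Z^*}\|w_n\|_Z$ contradicts \eqref{fail}. Case (b) is the same with $\|w_n\|_U$ in place of $\|w_n\|_{Z^*}$. In case (c), \eqref{ehrling} and \eqref{fail} give $\|w_n\|_Z\le C\|w_n\|_Z^2$. In case (d) we get $|w_n|_W^2\le C(|w_n|_W^2)^{2(1-\vartheta)+2\vartheta/q}$. Both are impossible, since $0\ne w_n\to0$.
\end{proof}

The finer results on jumps hold for the following class of energies.
\begin{enumerate}[label=\textup{(SL)}]
\item (\textbf{Semilinearity}) There is a bounded, symmetric, nonnegative operator $\A\colon U\to U^*$, with $\A+\V$ coercive on $U$, such that for each $M$ the set
\[
\{\xi-\A u:\ \xi\in\partial\E(t,u),\ \E(t,u)\le M,\ t\in[0,T]\}
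\]
is a bounded subset of $V^*$. Moreover, either $U\cpt V$, or $V=U$ and (E8) holds.
\end{enumerate}
Condition (SL) implies (E6), and also (E8) by Lemma~\ref{lem:lip}. When $V=U$ it is equivalent to these two conditions, as one sees by taking $\A=0$.

\section{Inertial Balanced Viscosity solutions}\label{sec:IBV}

Let $G(0,\sigma)$ be the set of functions $v$ in
\[
C_{\rm w}([0,\sigma];U)\cap W^{1,2}(0,\sigma;V)\cap C^1_{\rm w}([0,\sigma];W)\cap W^{2,2}(0,\sigma;U^*)
\]
such that $\E(0,v(\cdot))$ is bounded. The total energy is $\mc H_t(x,y):=\E(t,x)+\frac12|y|_\M^2$.

As in \cite[Definition~4.1]{RSS}, a \emph{dissipative dynamic solution} is a function $u^\eps\in G(0,T)$ which solves \eqref{main}, with measurable selections $\eta^\eps\in\partial\RR(\dot u^\eps)$ and $\xi^\eps\in\partial\E(\cdot,u^\eps)$, and which satisfies for a.e.\ $t$
\begin{equation}\label{EB}
\mc H_t(u^\eps(t),\eps\dot u^\eps(t))+\int_0^t\big(\RR(\dot u^\eps)+\eps|\dot u^\eps|_\V^2\big)\d r=\mc H_0(u_0^\eps,\eps u_1^\eps)+\int_0^t\partial_t\E(r,u^\eps)\d r.
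\end{equation}
Here the dissipation of \cite{RSS} has been rewritten by Fenchel's equality. As in that paper, such solutions are taken as given; for their existence see \cite{Bacho} and \cite[Appendix~A]{RSS}. We always assume
\begin{equation}\label{data}
u_0^\eps\wto u_0\in D\ \text{ in }U,\qquad\E(0,u_0^\eps)\to\E(0,u_0),\qquad\eps u_1^\eps\to0\ \text{ in }V.
\end{equation}
By Gr\"onwall's lemma, the total energy at every time and the total dissipation are bounded uniformly in $\eps$ \cite[Proposition~4.4]{RSS}. Let $\overline C$ be a bound for $\sup_t\|u^\eps(t)\|_U$ and $\int_0^T\|\dot u^\eps\|_Z$. We fix any $L>\overline C$; in \cite{RSS} the role of $L$ is played by twice such a bound.

\subsection{Viscoinertial costs}
A \emph{path} is a pair $(v,\xi)\in G(0,\sigma)\times L^2(0,\sigma;U^*)$, for some $\sigma>0$, with $\M\ddot v+\xi\in L^2(0,\sigma;V^*)$. Its \emph{length} is $\int_0^\sigma\|\dot v\|_Z$ and its \emph{action} is
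\[
\mc A(v,\xi):=\int_0^\sigma p_\V(\dot v,-\M\ddot v-\xi)\d r,\qquad p_\V(y,\zeta):=\RR(y)+|y|_\V\dist_{\V^{-1}}(\zeta,K).
\]
Note that
\begin{equation}\label{contact}
p_\V(y,\zeta)\ge\la\zeta,y\ra,\qquad p_\V(y,\V y+\eta)\le\RR(y)+|y|_\V^2\quad\text{for }\eta\in K.
\end{equation}
Paths whose positions and velocities match at the junction can be concatenated.

For $u_1,u_2\in D$ and $\alpha,\beta\ge0$, let $c^\alpha_\beta(t;u_1,u_2)$ be the infimum of the action over the paths such that:
\begin{enumerate}[label=\textup{(P\arabic*)}]
\item the length is at most $L$, and $\dot v(0),\dot v(\sigma)\in\overline B^V_\beta$;
\item $\xi\in L^\infty(0,\sigma;U^*)$, and $\xi(r)\in\partial\E(t,v(r))+\overline B^{Z^*}_\alpha$ for a.e.\ $r$;
\item $\|v(0)-u_1\|_U\le\beta$ and $\|v(\sigma)-u_2\|_U\le\beta$;
\item $\int_0^\sigma\la\M\ddot v+\xi,\dot v\ra\d r\le\mc H_t(v(\sigma),\dot v(\sigma))-\mc H_t(v(0),\dot v(0))+L\alpha$.
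\end{enumerate}
We set
\[
c:=\sup_{\alpha,\beta>0}c^\alpha_\beta,\qquad c_0:=\sup_{\alpha>0}c^\alpha_0,\qquad c_{\rm ex}:=c_0^0,
\]
so that $c\le c_0\le c_{\rm ex}$. The first two are the costs $c^{\M,\V}$ and $c_0^{\M,\V}$ of \cite{RSS}.

\begin{defi}[{\cite[Definition~4.10]{RSS}}]\label{def:IBV}
Let $u\colon[0,T]\to D$ be bounded and measurable in $U$, with $u\in BV([0,T];Z)$ and $u(0)=u_0$. It is an \emph{IBV solution} of \eqref{ri} if $(t,u(t))\in\mc S$ for all $t\notin J_u$ and \eqref{IBV} holds for all $0\le s\le t\le T$. It is a \emph{precise IBV solution} if the same is true with $c_0$ in place of $c$.
\end{defi}

Conditions (P2) and (P3) are designed for energies satisfying (E6)--(E9). In general we use the \emph{relaxed cost} $\bar c$. It is defined like $c$, with these two conditions replaced by:
\begin{enumerate}[label=\textup{(P\arabic*$'$)},start=2]
\item for a.e.\ $r$ there is $s$ with $\xi(r)\in\partial\E(s,v(r))+\overline B^{Z^*}_\alpha$, where $|s-t|\le\alpha$, and $s=t$ if $\|v(r)\|_U>L$;
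\item $\mathsf d_t(v(0),u_1)\le\beta$ and $\mathsf d_t(v(\sigma),u_2)\le\beta$, where $\mathsf d_t(x,z):=|x-z|_W+|\E(t,x)-\E(t,z)|$.
\end{enumerate}
In the setting of \cite{RSS} this changes nothing.

\begin{prop}\label{prop:costs}
For $u_1,u_2\in D$ one has $\E(t,u_1)-\E(t,u_2)\le\bar c(t;u_1,u_2)$. If \textup{(E6)} holds, then $\bar c\le c$. If \textup{(E6)}, \textup{(E8)} and \textup{(E9)} hold, then $\bar c=c$.
\end{prop}
\begin{proof}
By \eqref{contact}, (P1), (P3$'$) and (P4), the action of a competitor is at least $\E(t,u_1)-\E(t,u_2)-2\beta-C\beta^2-L\alpha$. This gives the first claim. Under (E6), convergence in $U$ to a point of $D$ implies convergence for $\mathsf d_t$ by Lemma~\ref{lem:E7}, so $\bar c\le c$. The converse implication follows from (E3) and (E8). Finally, by (E6) and (E9), condition (P2$'$) implies (P2) with $\alpha+\widetilde\omega_L(\alpha)$ in place of $\alpha$.
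\end{proof}

\subsection{Statement of the main results}
For $t\in J_u$ we write $\Delta_u(t):=\E(t,u^-(t))-\E(t,u^+(t))$ for the energy lost in the jump.

\begin{thm}[\textbf{General energies}]\label{thm:general}
Assume \textup{(E1)--(E5)} and \eqref{data}. Every sequence of dissipative dynamic solutions with $\eps\to0$ has a subsequence such that $u^{\eps_j}(t)\wto u(t)$ in $U$ for all $t\in[0,T]$. The limit $u\colon[0,T]\to D$ is bounded and measurable in $U$, belongs to $BV([0,T];Z)$, and has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $J_u=J_u^{\rm e}$. For every $t\notin J_u$ one has $(t,u(t))\in\mc S$, $\E(t,u^{\eps_j}(t))\to\E(t,u(t))$, and $\eps_j\dot u^{\eps_j}(t)\to0$ in $W$.
\item There is a finite nonatomic measure $\nu\ge0$ such that, for all $0\le s\le t\le T$,
\begin{equation}\label{balance}
\begin{aligned}
\E(t,u^+(t))+V_\RR(u_{\rm co};s,t)+\nu([s,t])&+\sum_{r\in J_u\cap[s,t]}\Delta_u(r)\\
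&=\E(s,u^-(s))+\int_s^t\partial_t\E(r,u(r))\d r.
\end{aligned}
\end{equation}
\item If \textup{(E10$'$)} holds, then $\nu=0$.
\item $\Delta_u(t)=\bar c(t;u^-(t),u^+(t))$ for every $t\in J_u\cap[0,T)$.
\end{enumerate}
In particular, under \textup{(E10$'$)} the balance \eqref{IBV} holds on $[0,T)$, and on $[0,T]$ if $T\notin J_u$, with the cost $\bar c$. If also \textup{(E6)}, \textup{(E8)} and \textup{(E9)} are satisfied, it holds with the cost $c$.
\end{thm}

To discuss sharpness, let $\Omega\subset\R^d$ be bounded, open and nonempty, let $\max\{1,\frac{2d}{d+2}\}<p<\infty$, and take
\begin{equation}\label{sobolev}
\begin{gathered}
U=W_0^{1,p}(\Omega),\quad W=L^2(\Omega),\quad Z=L^1(\Omega),\quad\M={\rm Id},\quad\RR=\|\cdot\|_{L^1},\\
(V,\V)=(L^2(\Omega),{\rm Id}),\quad\text{or, if }p\ge2,\quad(V,\V)=(H^1_0(\Omega),-\Delta).
\end{gathered}
\end{equation}

\begin{thm}[\textbf{Counterexample}]\label{thm:counter}
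In the setting \eqref{sobolev}, with either viscosity, let $p<d$ and $T=1$. There exist a time-independent energy with $D=U$ satisfying \textup{(E1)--(E9)} and, for all small $\eps$, dissipative dynamic solutions $u^\eps$ with $u_0^\eps\to u_0$ in $U$ and $\eps u_1^\eps\to0$ in $V$, with the following property. Every pointwise limit $u$ along a sequence $\eps\to0$ belongs to $C([0,1];U)$ and satisfies, for some $\theta>0$,
\[
\E(u(t))+V_\RR(u;0,t)+\theta t=\E(u_0)\qquad\text{for all }t\in[0,1].
\]
Hence no limit satisfies \eqref{IBV}, whatever cost is assigned to jumps.
\end{thm}

For $p\ge d$, the Gagliardo--Nirenberg inequality $\|w\|_{L^2}^2\le C\|w\|_{L^1}\|\nabla w\|_{L^d}$ places us in case (b) of Proposition~\ref{prop:criteria}. The two theorems therefore give:

\begin{cor}[\textbf{Sharp threshold}]
In the setting \eqref{sobolev}, the defect $\nu$ vanishes for all energies satisfying \textup{(E1)--(E5)} and all limits $u$ if and only if $p\ge d$. The same is true with \textup{(E1)--(E9)} in place of \textup{(E1)--(E5)}.
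\end{cor}

We turn to semilinear systems. Their jumps are governed by the frozen inclusion
\begin{equation}\label{frozen}
\M\ddot v(r)+\V\dot v(r)+\partial\RR(\dot v(r))+\partial\E(t,v(r))\ni0,
\end{equation}
whose solutions are understood to be of class $G$ on compact intervals.

\begin{thm}[\textbf{Structure of jumps}]\label{thm:chain}
Assume \textup{(SL)}, let $u$ be as in Theorem~\ref{thm:general}, and let $t\in J_u$. There exist $\Lambda>0$, a closed set $\Gamma\subseteq[0,\Lambda]$ and a curve $\gamma\colon[0,\Lambda]\to D$ from $u^-(t)$ to $u^+(t)$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\RR(\gamma(\ell')-\gamma(\ell))\le\ell'-\ell$ whenever $\ell\le\ell'$;
\item for $\ell\in\Gamma$ one has $(t,\gamma(\ell))\in\mc S$ and $\E(t,\gamma(\ell))=\E(t,u^-(t))-\ell$;
\item for each component $(\ell_1,\ell_2)$ of $(0,\Lambda)\setminus\Gamma$ there is a solution $v$ of \eqref{frozen} on a possibly unbounded interval $(r_1,r_2)$ such that $\int_{r_1}^{r_2}(\RR(\dot v)+|\dot v|_\V^2)\d r=\ell_2-\ell_1$ and
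\[
(v(r),\dot v(r))\to(\gamma(\ell_i),0)\quad\text{in }U\times W\quad\text{as }r\to r_i,\quad i=1,2.
\]
The only exception is that for $t=T$ and $\ell_2=\Lambda$ the final velocity need not be zero.
\end{enumerate}
\end{thm}

\begin{thm}[\textbf{Precise solutions}]\label{thm:precise}
Assume \textup{(SL)} and let $u$ be as in Theorem~\ref{thm:general}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If \textup{(E9)} holds, then for every $t\in J_u$ the costs $c$ and $c_0$ of the jump equal $\Delta_u(t)$. If also \textup{(E10$'$)} holds, then $u$ is a precise IBV solution.
\item Suppose instead that \textup{(G$_2$)} holds and that $\partial\E(t,x)=\{\A x+N(t,x)\}$, with $N(t,\cdot)$ continuous from $D\subseteq U$ to $V^*$. Then for every $t\in J_u$ the costs $c$, $c_0$ and $c_{\rm ex}$ of the jump equal $\Delta_u(t)$, and $u$ is a precise IBV solution.
\end{enumerate}
\end{thm}
By Proposition~\ref{prop:criteria}(a), part (a) contains the case $D=U=V$ of \cite[Theorem~4.12]{RSS}.

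\begin{rmk}\label{rmk:open}
Outside the class (SL), we do not know whether the limits are precise, nor whether $\bar c$ can be replaced with $c$ in the absence of (E6), (E8) and (E9). We also do not identify the cost of a jump at the final time, because such a jump may be cut short. For example, let $U=\R$, $\M=\V=1$, $\RR=|\cdot|$, and $\E(x)=C-x-x^2$ for $|x|\le2$. Then $u^\eps(t)=e^{(t-T)/\eps}$ solves \eqref{main}, the state $u(T)=1$ is not stable, and $\eps\dot u^\eps=u^\eps$. The proof in \cite{RSS} requires times at which $u^\eps$ is close to $u^+(t)$ and $\eps\dot u^\eps$ is small, so it is subject to the same restriction. Theorem~\ref{thm:precise} does include $t=T$.
\end{rmk}

\subsection{Time-incremental minimization scheme}
Let $T/\tau$ be an integer, $t^k:=k\tau$, $u^0:=u_0^\eps$ and $u^{-1}:=u_0^\eps-\tau u_1^\eps$. For $k=1,\dots,T/\tau$, let $u^k$ be a minimizer on $U$ of
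\[
x\mapsto\frac{\eps^2}{2\tau^2}|x-2u^{k-1}+u^{k-2}|_\M^2+\frac\eps{2\tau}|x-u^{k-1}|_\V^2+\RR(x-u^{k-1})+\E(t^k,x).
\]
Set $v^k:=(u^k-u^{k-1})/\tau$. Let $u_{\tau,\eps}$ and $y_{\tau,\eps}$ be the piecewise affine interpolants of $u^k$ and $\eps v^k$. In this context $\overline C$ denotes the corresponding bound for $u_{\tau,\eps}$.

\begin{thm}[\textbf{Discrete scheme}]\label{thm:discrete}
Assume \eqref{data}, $\eps\to0$ and $\tau/\eps\to0$. Then Theorem~\ref{thm:general} without item \textup{(iv)}, Theorem~\ref{thm:chain} and Theorem~\ref{thm:precise}\textup{(b)} remain true with $(u_{\tau,\eps},y_{\tau,\eps})$ in place of $(u^\eps,\eps\dot u^\eps)$.
\end{thm}

\section{Examples and applications}\label{sec:examples}

\subsection{$p$-Laplacian}
In the setting \eqref{sobolev}, or in its vector-valued version, let
\[
\E(t,u)=\int_\Omega\Big(\frac1p|\nabla u|^p+\mc W(u)-f(t)\cdot u\Big)\d x+C_0.
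\]
Here $f\in W^{1,1}(0,T;L^2)$, and $\mc W$ is lower semicontinuous with values in $[0,+\infty]$, finite at $0$, and such that $\mc W+\frac\lambda2|\cdot|^2$ is convex. Conditions (E1)--(E5) hold for large $C_0$, as in \cite[Section~5]{RSS}. The usual convexity inequalities for $\int|\nabla u|^p$ give (G$_q$) with $q=\max\{2,p\}$. If $2<p<d$, the H\"older and Sobolev inequalities give the interpolation inequality in Proposition~\ref{prop:criteria}(d) with $\frac12=1-\vartheta+\vartheta(\frac1p-\frac1d)$, so that
\[
2(1-\vartheta)+2\vartheta/p=1+2\vartheta/d>1.
\]
The other exponents fall under (b) or (c). Thus $\nu=0$ for all $p$ and $d$ and every bounded $\Omega$, with no growth condition on $\mc W$. Obstacle and logarithmic potentials are allowed. In the nonconvex examples of \cite{RSS}, $\mc W$ is finite and $f\in AC([0,T];L^\infty)$.

\subsection{Damped wave equation}
Let now $p=2$ and $\mc W\in C^1$, with $|\mc W'(x)|\le C(1+|x|^r)$. If $d\ge3$ we require $r\le\frac d{d-2}$ when $V=L^2$, and $r\le\frac{d+2}{d-2}$ when $V=H^1_0$. Then $N(t,u):=\mc W'(u)-f(t)$ is continuous from $U$ to $V^*$ and bounded on bounded sets. Since (G$_2$) holds and $\partial\E$ is nonempty, (E8) holds too. So (SL) is satisfied with $\A=-\Delta$, and Theorems~\ref{thm:chain}, \ref{thm:precise}(b) and~\ref{thm:discrete} apply.

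In particular, for \eqref{wave} with $\mc W(x)=\frac14(1-x^2)^2$ and $d\le3$, both the dynamic solutions and the discrete scheme converge, up to subsequences, to precise IBV solutions.

\subsection{Kelvin--Voigt viscoelasticity}
Let $\Omega$ be a Lipschitz domain. Let $U=V$ be the space of $H^1$ displacements which vanish on a part of $\partial\Omega$ of positive measure. Replace the Dirichlet integral with $\frac12\int\mathbb Ce(u):e(u)$, and let $|v|_\V^2=\int\mathbb De(v):e(v)$. By Korn's inequality, the same three theorems apply for the potentials allowed above when $V=H^1_0$. The symmetric and uniformly elliptic tensors $\mathbb C,\mathbb D$ need only be bounded and measurable. In \cite[Section~5.2]{RSS} they are uniformly continuous and $\partial\Omega$ is of class $C^2$.

\section{Vanishing inertia and viscosity limit for general energies}\label{sec:limit}

\subsection{Properties of the approximations}
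Given a sequence $\eps_j\to0$, set $u_j:=u^{\eps_j}$, $y_j:=\eps_j\dot u_j$, $m_j(t):=\int_0^t(\RR(\dot u_j)+\eps_j|\dot u_j|_\V^2)\d r$, and
\begin{equation}\label{Hj}
H_j(t):=\E(0,u_0)+\int_0^t\partial_t\E(r,u_j(r))\d r-m_j(t).
\end{equation}
We isolate four properties, which the discrete scheme will share. In them, $o(1)$ is uniform in time as $j\to\infty$.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $u_j(0)\wto u_0$, $m_j(0)=0$ and $\dot m_j\ge\RR(\dot u_j)+\eps_j|\dot u_j|_\V^2$. The functions $m_j$ are absolutely continuous, and $m_j$ and $\E(0,u_j)$ are uniformly bounded.
\item $\mc H_t(u_j(t),y_j(t))\le H_j(t)+o(1)$ for all $t$.
\item For each $x\in D$ and all $s<t$,
\[
\int_s^t\big(H_j(r)-\Phi(r,u_j(r);x)\big)\d r\le C_x\eps_j+o(1)(t-s).
\]
\item $\eps_j\M\dot y_j+\eps_j\V\dot u_j+\eta_j+\xi_j=0$ a.e., with $\eta_j\in K$ and $\xi_j\in\partial\E(\bar t_j,\bar u_j)$. The functions $\bar u_j$ have uniformly bounded energy, and
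\[
|\bar t_j(t)-t|+|\bar u_j(t)-u_j(t)|_V+\Big|u_j(t)-u_j(0)-\frac1{\eps_j}\int_0^ty_j\d r\Big|_W=o(1).
\]
\end{enumerate}

\begin{lemma}
Dissipative dynamic solutions satisfy \textup{(A1)--(A4)}.
\end{lemma}
\begin{proof}
Property (A1) is the a priori bound, and (A4) holds with $\bar t_j(t)=t$ and $\bar u_j=u_j$. By \eqref{EB} and \eqref{data}, (A2) holds with equality for a.e.\ $t$. By weak continuity and lower semicontinuity it holds for all $t$.

Testing the equation with $u_j-x$ and using \eqref{subgrad}, we get
\[
\E(r,u_j)-\Phi(r,u_j;x)\le-\eps_j\la\M\dot y_j,u_j-x\ra-\eps_j\la\V\dot u_j,u_j-x\ra.
\]
The integral over $[s,t]$ of the right-hand side equals
\[
-\eps_j\Big[\la\M y_j,u_j-x\ra+\tfrac12|u_j-x|_\V^2\Big]_s^t+\int_s^t|y_j|_\M^2\d r.
\]
The bracket is bounded, and $\int_0^T|y_j|_\M^2\le C\eps_jm_j(T)$. The latter estimate also controls the kinetic part of $H_j$, and (A3) follows.
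\end{proof}

In the next two subsections we use only (A1)--(A3).

\subsection{Compactness and limit passage in the stability condition}
The functions $u_j$ are uniformly bounded in $U$ and have uniformly bounded variation in $Z$. By Helly's theorem, in the form \cite[Lemma~6.1]{RSS}, along a subsequence $u_j(t)\wto u(t)$ and $m_j(t)\to m(t)$ for all $t$. The limit $u$ has the regularity stated in Theorem~\ref{thm:general}, and
\begin{equation}\label{var}
V_\RR(u;s,t)\le m(t)-m(s)\qquad\text{for }s\le t.
\end{equation}
By (E4) and dominated convergence, the integrals in \eqref{Hj} converge uniformly. So (A2) gives
\begin{equation}\label{H}
\E(t,u(t))\le\lim_jH_j(t)=H(t):=\E(0,u_0)+\int_0^t\partial_t\E(r,u(r))\d r-m(t).
\end{equation}
We extend $m$ and $H$ by constants outside $[0,T]$. Let $\mu$ be the Stieltjes measure of $m$, and let $J$ be its countable set of atoms.

\begin{prop}\label{prop:stab}
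If $t\notin J$, then $(t,u(t))\in\mc S$, $\E(t,u_j(t))\to\E(t,u(t))=H(t)$, and $y_j(t)\to0$ in $W$. Moreover $J=J_u=J_u^{\rm e}$.
\end{prop}
\begin{proof}
Let $I_j\subseteq[0,T]$ be intervals of length $\sqrt{\eps_j}$ containing $t$. The $m_j$ are monotone and $m$ is continuous at $t$, so the oscillation of $m_j$ on $I_j$ tends to $0$. Hence $H_j\to H(t)$ and, by \eqref{ehrling}, $u_j\to u(t)$ in $W$, both uniformly on $I_j$. Write (A3) on $I_j$ and divide by $\sqrt{\eps_j}$. In the limit,
\[
\E(t,u(t))\le H(t)\le\Phi(t,u(t);x)\qquad\text{for all }x\in D.
\]
This is \eqref{stab}, and the choice $x=u(t)$ gives $H(t)=\E(t,u(t))$. The two convergences now follow from (A2) and (E1).

By \eqref{closed}, we deduce
\begin{equation}\label{pm}
\E(t,u^-(t))=H(t-)\quad\text{for }t\in[0,T],\qquad\E(t,u^+(t))=H(t+)\quad\text{for }t\in[0,T),
\end{equation}
and $(t,u^+(t))\in\mc S$ for $t<T$. Thus $\Delta_u(t)=\mu(\{t\})$ for $t<T$, while $\Delta_u(T)\ge\mu(\{T\})$ by \eqref{H}. It follows that $J\subseteq J_u^{\rm e}$. The inclusion $J_u\subseteq J$ comes from \eqref{var}.
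\end{proof}
This proves Theorem~\ref{thm:general}(i).

\subsection{Limit passage in the energy-dissipation balance}
\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(ii)} and \textup{(iii)}]
By \eqref{var}, the function $m-V_\RR(u;0,\cdot)$ is nondecreasing. Let $\nu$ be the nonatomic part of its Stieltjes measure. Then
\[
\mu([s,t])=V_\RR(u_{\rm co};s,t)+\nu([s,t])+\sum_{r\in J\cap[s,t]}\mu(\{r\}).
\]
With \eqref{pm}, this gives \eqref{balance} for $t<T$. The case $t=T$ follows by letting $t\uparrow T$ and using the definition of $\Delta_u(T)$.

Assume now (E10$'$). We first recall a classical fact on cluster values. For all but countably many $s\in[0,T)\setminus J$ there are $t_n\notin J$ with
\begin{equation}\label{cluster}
t_n>s,\qquad t_n\to s,\qquad u(t_n)\to u(s)\ \text{ strongly in }U.
\end{equation}
Indeed, for each $B$ in a countable base of $U$, the set $u^{-1}(B)\setminus J\subset\R$ has only countably many points isolated from the right. It suffices to discard all such points.

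Let $M$ bound $\E(0,u(\cdot))$, and let $\widetilde\mu:=\mu+(1+b_M)\d t$, so that $\nu\le\widetilde\mu$. For $s,t_n$ as in \eqref{cluster}, put $w_n:=u(t_n)-u(s)$. Using Proposition~\ref{prop:stab}, then (E10$'$), (E4) and the continuity of $u$ at $s$ in $W$, we find
\begin{align*}
\nu([s,t_n])+\RR(w_n)&\le\mu([s,t_n])\\
&=\E(s,u(s))-\E(s,u(t_n))+\int_s^{t_n}\big(\partial_t\E(r,u(r))-\partial_t\E(r,u(t_n))\big)\d r\\
&\le(1+o(1))\RR(w_n)+o(1)\int_s^{t_n}b_M\d r.
\end{align*}
Since $\RR(w_n)\le\mu([s,t_n])$, we get $\nu([s,t_n])/\widetilde\mu([s,t_n])\to0$. On the real line the differentiation theorem for Radon measures holds with one-sided intervals. Therefore $\mathrm d\nu/\mathrm d\widetilde\mu=0$ at $\widetilde\mu$-a.e.\ point outside a countable set. As $\nu$ has no atoms, $\nu=0$.
\end{proof}

\subsection{The energy lost at jump points}
\begin{proof}[Proof of Theorem~\ref{thm:general}\textup{(iv)}]
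By Proposition~\ref{prop:costs}, it suffices to bound the cost from above by $\mu(\{t\})$. We argue as in \cite{RSS}. Since $\int_0^T|y_j|_V^2\le C\eps_j$, we may assume that $y_j\to0$ in $V$ almost everywhere. Choose $s<t<s'$ outside $J$ at which this convergence holds and \eqref{EB} is valid for all $j$. If $t=0$, take $s=0$ and use \eqref{data}. Consider the paths
\[
v(r):=u_j(s+\eps_jr),\qquad\xi(r):=\xi_j(s+\eps_jr),\qquad0\le r\le(s'-s)/\eps_j.
\]
By \eqref{contact}, their action is at most $m_j(s')-m_j(s)$, which tends to $\mu([s,s'])$.

Fix $\alpha,\beta>0$. Take first $s'-s$ small and then $j$ large. Conditions (P1) and (P2$'$) are clear. Condition (P3$'$) follows from Proposition~\ref{prop:stab}, \eqref{pm} and (E2). By the equation and \eqref{EB}, the integral in (P4) equals
\[
\mc H_{s'}(u_j(s'),y_j(s'))-\mc H_s(u_j(s),y_j(s))-\int_s^{s'}\partial_t\E(r,u_j)\d r.
\]
This differs from the increment of $\mc H_t$ by at most $C\int_s^{s'}b\le L\alpha$, so (P4) holds too. We let $j\to\infty$ and $s,s'\to t$, and take the supremum over $\alpha,\beta$.
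\end{proof}

\section{Jumps of semilinear systems}\label{sec:semilinear}

In this section we assume (SL). We fix $t\in J$ and set $\Lambda:=\mu(\{t\})$ and $e:=\E(t,u^-(t))$. The statements to be proved concern only $u$, so we extract further subsequences freely.

\subsection{Structure of jumps}
\begin{proof}[Proof of Theorem~\ref{thm:chain}]
We use only (A1)--(A4).

\emph{Step 1: parametrization by the dissipated energy.}
By a diagonal argument there are intervals $I_j=[t_j^-,t_j^+]$ shrinking to $t$ such that $m_j(t_j^\pm)\to m(t\pm)$ and $u_j(t_j^\pm)\to u^\pm(t)$ in $W$. We take $t_j^-=0$ if $t=0$, and $t_j^+=T$ if $t=T$. Define
\[
\ell_j(s):=\Lambda\,\frac{m_j(s)-m_j(t_j^-)}{m_j(t_j^+)-m_j(t_j^-)}\quad\text{for }s\in I_j,\qquad s_j(\ell):=\min\ell_j^{-1}(\ell)\quad\text{for }\ell\in[0,\Lambda],
\]
and $\gamma_j:=u_j\circ s_j$. By (A1) we have $u_j=\gamma_j\circ\ell_j$ on $I_j$, and $\RR(\gamma_j(\ell')-\gamma_j(\ell))\le(1+o(1))(\ell'-\ell)$. By \eqref{ehrling} and the Arzel\`a--Ascoli theorem, $\gamma_j$ converges uniformly in $W$ to a curve $\gamma$ from $u^-(t)$ to $u^+(t)$ which satisfies (i). Moreover $H_j=e-\ell_j+o(1)$ on $I_j$, so
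\begin{equation}\label{upper}
\mc H_t(u_j(s),y_j(s))\le e-\ell_j(s)+o(1)\qquad\text{uniformly for }s\in I_j.
\end{equation}
In particular $\E(t,\gamma(\ell))\le e-\ell$. The set
\[
\Gamma:=\{\ell\in[0,\Lambda]:\ e-\ell\le\Phi(t,\gamma(\ell);x)\text{ for all }x\in D\}
\]
is closed and satisfies (ii). If $t<T$, it contains $\Lambda$.

Let $\ell\notin\Gamma$. There are $x\in D$ and $\delta>0$ such that, for large $j$, the integrand in (A3) is at least $\delta$ on the interval $\{s\in I_j:|\ell_j(s)-\ell|\le\delta\}$. By (A3), \emph{this interval has length $O(\eps_j)$}.

\emph{Step 2: blow-up.}
Let $(\ell_1,\ell_2)$ be a component of $(0,\Lambda)\setminus\Gamma$, with midpoint $\bar\ell$, and let $P:=(\ell_1,\ell_2]\setminus\Gamma$. Since $\ell_1\in\Gamma\cup\{0\}$,
\begin{equation}\label{left}
\E(t,\gamma(\ell_1))=e-\ell_1.
\end{equation}
By Step 1, the increasing functions $(s_j(\ell)-s_j(\bar\ell))/\eps_j$ are uniformly bounded on compact subsets of $P$. We may assume that they converge pointwise to a function $\mathsf r\colon P\to\R$. Let $r_1:=\inf\mathsf r$ and $r_2:=\sup\mathsf r$. At this stage we allow $r_1=r_2$.

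Extend $u_j$ and $y_j$ by constants outside $[0,T]$. Let $v_j,\hat y_j,\bar v_j,\hat t_j,\hat\eta_j,\hat\xi_j$ be the compositions of $u_j,y_j,\bar u_j,\bar t_j,\eta_j,\xi_j$ with $r\mapsto s_j(\bar\ell)+\eps_jr$. Where this time lies in $(0,T)$,
\begin{equation}\label{rescaled}
\M\dot{\hat y}_j+\V\dot v_j+\hat\eta_j+\hat\xi_j=0.
\end{equation}
The functions $v_j$ are uniformly bounded in $U$, and $\dot v_j$ is bounded in $L^2(\R;V)$. The functions $\hat y_j$ are uniformly bounded in $W$, and by (E6) their derivatives are bounded in $L^2_{\rm loc}(\R;U^*)$. So we may assume that $v_j\to v$ in $W$ and $\hat y_j\to y$ in $U^*$, locally uniformly.

Set $h(r):=\mc H_t(v(r),y(r))$. By \eqref{upper}, (A1) and lower semicontinuity, for $\ell<\ell'$ in $P$,
\begin{equation}\label{lsc}
v(\mathsf r(\ell))=\gamma(\ell),\qquad h(\mathsf r(\ell))\le e-\ell,\qquad\int_{\mathsf r(\ell)}^{\mathsf r(\ell')}\big(\RR(\dot v)+|\dot v|_\V^2\big)\d r\le\ell'-\ell,
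\end{equation}
and the first two relations hold at every point of $P$. On $(r_1,r_2)$, (A4) gives $y=\dot v$ and $\M\ddot v+\V\dot v+\eta+\xi=0$. Here $\eta\in K$ and $\xi$ are weak limits of $\hat\eta_j$ and $\hat\xi_j$.

\emph{Step 3: $v_j(r)\to v(r)$ in $V$ for all $r\in(r_1,r_2)$.}
This is clear if $U\cpt V$. Let $V=U$, and set $\varphi(r):=\limsup_j|v_j(r)-v(r)|_\V$. The $v_j$ are equicontinuous in $V$, so $\varphi$ is continuous. If $\ell^n\downarrow\ell_1$ and $j_n\to\infty$, then $\gamma_{j_n}(\ell^n)\to\gamma(\ell_1)$ in $U$, by \eqref{upper}, \eqref{left} and (E8). Hence $\varphi(\mathsf r(\ell))\to0$ as $\ell\downarrow\ell_1$. It remains to show that $\varphi$ is nonincreasing on $(r_1,r_2)$.

Test \eqref{rescaled} with $v_j-v$ on $[r,r']\subset(r_1,r_2)$. The friction term tends to $0$. So does the inertial term, after an integration by parts, because $\hat y_j$ converges uniformly in $U^*$ and $\dot v_j\wto\dot v$ in $L^2(r,r';U)$. The term containing $\hat\xi_j$ has nonnegative lower limit, by \eqref{subgrad}, (A4) and Fatou's lemma. The viscous term equals $\frac12\big[|v_j-v|_\V^2\big]_r^{r'}+o(1)$. Thus $\varphi(r')\le\varphi(r)$.

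\emph{Step 4: $\xi\in\partial\E(t,v)$ almost everywhere.}
Let $\mc F(t,x):=\E(t,x)-\frac12\la\A x,x\ra$. For $z\in U$, inequality \eqref{subgrad} reads
\[
\mc F(\hat t_j,\bar v_j+z)-\mc F(\hat t_j,\bar v_j)\ge\la\hat\xi_j-\A\bar v_j,z\ra-\tfrac12\la\A z,z\ra-\tfrac\lambda2|z|_W^2.
\]
For $z$ in a small ball of $U$, the energies of $\bar v_j+z$ and $v+z$ are uniformly bounded by Lemma~\ref{lem:E7}. By Step 3 and Lemma~\ref{lem:lip}, the left-hand side converges pointwise and boundedly to $\mc F(t,v+z)-\mc F(t,v)$. The right-hand side converges weakly. So the limit inequality holds a.e., simultaneously for a countable dense set of $z$, and by continuity for all small $z$. This proves the claim.

\emph{Step 5: no energy is lost in the limit.}
By Lemma~\ref{lem:chain} and \eqref{lsc}, for $\ell<\ell'$ in $P$,
\begin{equation}\label{noloss}
h(\mathsf r(\ell))-h(\mathsf r(\ell'))=\int_{\mathsf r(\ell)}^{\mathsf r(\ell')}\big(\la\eta,\dot v\ra+|\dot v|_\V^2\big)\le\int_{\mathsf r(\ell)}^{\mathsf r(\ell')}\big(\RR(\dot v)+|\dot v|_\V^2\big)\le\ell'-\ell.
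\end{equation}
So the nonnegative function $e-\ell-h(\mathsf r(\ell))$ is nonincreasing on $P$. It tends to $0$ as $\ell\downarrow\ell_1$, by \eqref{left} and (E1). Therefore
\begin{equation}\label{hexact}
h(\mathsf r(\ell))=e-\ell\qquad\text{for all }\ell\in P,
\end{equation}
and \eqref{noloss} is a chain of equalities. It follows that $\mathsf r$ is strictly increasing and that $\la\eta,\dot v\ra=\RR(\dot v)$ a.e. Thus $v$ solves \eqref{frozen}, with total dissipation $\ell_2-\ell_1$.

The curve $v$ has finite length in $Z$, and $h$ is monotone. Hence $v(r)\wto\gamma(\ell_i)$ and $h(r)\to e-\ell_i$ as $r\to r_i$. If $\E(t,\gamma(\ell_i))=e-\ell_i$, then (E1) and (E8) give $(v,\dot v)\to(\gamma(\ell_i),0)$ in $U\times W$. The only other case is $i=2$ with $\ell_2=\Lambda\notin\Gamma$, which forces $t=T$. Then $r_2=\mathsf r(\Lambda)$ is finite, and $(v,\dot v)$ is strongly continuous up to $r_2$ by Lemma~\ref{lem:chain}.
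\end{proof}

The proof also shows that
\begin{equation}\label{ends}
u_j(t_j^\pm)\to u^\pm(t)\ \text{ in }U,\qquad y_j(t_j^-)\to0\ \text{ in }W,\qquad\Lambda+\tfrac12|y_j(t_j^+)|_\M^2\le\Delta_u(t)+o(1).
\end{equation}
These follow from \eqref{upper}, (E1) and (E8), except for the strong convergence of $u_j(t_j^+)=\gamma_j(\Lambda)$ when $\Lambda\notin\Gamma$. In that case \eqref{upper} and \eqref{hexact} show that the total energies at $s_j(\Lambda)$ converge to $h(\mathsf r(\Lambda))$. Both summands of $\mc H_t$ are weakly lower semicontinuous, so each converges, and (E8) applies again.

\subsection{Bringing a path to rest}
We call a path \emph{exact} if $\xi\in\partial\E(t,v)$ almost everywhere. The next lemma says that a motion can be stopped on the spot at the price of its kinetic energy. When $V\ne U$, the polynomial interpolation used in \cite{RSS} is not available, since it need not keep $\M\ddot v+\xi$ in $V^*$.

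\begin{lemma}\label{lem:brake}
Let $x_n\to x\in D$ in $U$, and let $x_n'$ be bounded in $W$. For large $n$ there are exact paths leading from position and velocity $(x_n,x'_n)$ to $(x,0)$, and exact paths leading from $(x,0)$ to $(x_n,x'_n)$, with length $o(1)$ and action at most $\frac12|x'_n|_\M^2+o(1)$.
\end{lemma}
\begin{proof}
Below, $L^2$ norms refer to $|\cdot|_\V$ and $|\cdot|_{\V^{-1}}$. Since $0\in K$,
\begin{equation}\label{CS}
\mc A(v,\xi)\le\rho_2\int\|\dot v\|_Z\d r+\|\dot v\|_{L^2(V)}\|\M\ddot v+\xi\|_{L^2(V^*)}.
\end{equation}
We estimate the right-hand side. It is invariant under time reversal, so it suffices to construct paths of the first kind.

Let $x^k$ minimize $\la\A\,\cdot,\cdot\ra+k|\cdot-x|_\V^2$ on $U$. Then $\A x^k=k\V(x-x^k)$ and $\la\A x^k,x^k\ra+k|x^k-x|_\V^2\le\la\A x,x\ra$. By weak lower semicontinuity, $k|x^k-x|_\V^2\to0$ and $x^k\to x$ in $U$ as $k\to\infty$. Choose $k=k_n\to\infty$ so slowly that $k|x_n-x|_\V^2\to0$.

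The Galerkin method gives a solution on $[0,1]$ of the linear problem
\[
\M\ddot z+k\V\dot z+\A z=0,\qquad z(0)=x_n-x^k,\quad\dot z(0)=x'_n,
\]
which satisfies
\[
\tfrac12|\dot z(r)|_\M^2+\tfrac12\la\A z(r),z(r)\ra+k\int_0^r|\dot z|_\V^2\le Q_n,\qquad Q_n=\tfrac12|x'_n|_\M^2+o(1).
\]
So $z$ is bounded in $U$ and tends to $0$ uniformly in $V$. Testing with $z$, we obtain, uniformly in $r$,
\[
\tfrac k2|z(r)|_\V^2\le\tfrac k2|z(0)|_\V^2+\int_0^r|\dot z|_\M^2-\big[\la\M\dot z,z\ra\big]_0^r=o(1).
\]

Let $\chi\colon[0,1]\to[0,1]$ be smooth, with $\chi(0)=1$ and $\chi(1)=\dot\chi(0)=\dot\chi(1)=0$. The curve $v:=x^k+\chi z$ leads from $(x_n,x'_n)$ to $(x^k,0)$. Its energy is uniformly bounded for large $n$, by Lemma~\ref{lem:lip}. By Lemma~\ref{lem:E7} we can choose a measurable selection $\xi\in\partial\E(t,v)$. We have $\dot v=\chi\dot z+\dot\chi z$ and
\[
\M\ddot v+\xi=-k\chi\V\dot z+\A x^k+\big(2\dot\chi\M\dot z+\ddot\chi\M z+\xi-\A v\big),
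\]
where the bracket is bounded in $V^*$ by (SL). Hence
\[
k^{1/2}\|\dot v\|_{L^2(V)}\le Q_n^{1/2}+o(1),\qquad k^{-1/2}\|\M\ddot v+\xi\|_{L^2(V^*)}\le Q_n^{1/2}+o(1).
\]
So the length is $o(1)$, and the right-hand side of \eqref{CS} is at most $Q_n+o(1)$. Finally, repeat the construction with the data $(x,0)$ and the same $k$, and reverse time. This leads from $(x^k,0)$ to $(x,0)$ with length and action $o(1)$.
\end{proof}

\subsection{Precise solutions}
\begin{proof}[Proof of Theorem~\ref{thm:precise}]
By Proposition~\ref{prop:costs}, we only need upper bounds for the costs. The claims on precise solutions then follow from Theorem~\ref{thm:general} and Proposition~\ref{prop:criteria}(c). By Lemma~\ref{lem:chain}, condition (P4) is a consequence of (P1) and (P2).

(a) Fix $\alpha>0$. The rescaled solution on $I_j$ has length at most $\overline C$ and action at most $\Lambda+o(1)$. By (E9) it satisfies (P2) for large $j$. Using \eqref{ends} and Lemma~\ref{lem:brake}, we prolong it so that it starts from $(u^-(t),0)$ and ends at $(u^+(t),0)$. For large $j$ the new path is admissible for $c_0^\alpha$. Its action is at most
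\[
\Lambda+\tfrac12|y_j(t_j^+)|_\M^2+o(1)\le\Delta_u(t)+o(1).
\]

(b) Fix $\delta>0$. We join points of $\gamma$ by exact paths which start and end at rest.

Let first $(\ell_1,\ell_2)$ be a component of $(0,\Lambda)\setminus\Gamma$, with orbit $v$. By \eqref{contact} and Lemma~\ref{lem:chain}, the action of $v$ on $[r,r']$ is at most $h(r)-h(r')$. We let $r\downarrow r_1$ and $r'\uparrow r_2$, and apply Lemma~\ref{lem:brake} at both ends. This joins $\gamma(\ell_1)$ to $\gamma(\ell_2)$ with an action exceeding $\E(t,\gamma(\ell_1))-\E(t,\gamma(\ell_2))$ by as little as we wish.

Let now $\ell<\ell'$ belong to $\Gamma$, and put $x:=\gamma(\ell)$, $w:=\gamma(\ell')-x$. By Theorem~\ref{thm:chain},
\[
\RR(w)\le\ell'-\ell=\E(t,x)-\E(t,x+w).
\]
Since $x$ is stable, (G$_2$) gives $\kappa\|w\|_U^2\le\frac\lambda2|w|_W^2$. By \eqref{ehrling} it follows that $\|w\|_U\le C\|w\|_Z\le C(\ell'-\ell)$. In particular $\gamma(\Gamma)$ is a compact subset of the open set $D$. Both $x$ and $x+w$ are stable, $K$ is convex and $\A$ is linear. So, for $\ell'-\ell$ small and $s\in[0,1]$,
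\[
\dist_{\V^{-1}}\big(-\partial\E(t,x+sw),K\big)\le\big|N(t,x+sw)-(1-s)N(t,x)-sN(t,x+w)\big|_{\V^{-1}}.
\]
By continuity and compactness, there is $\delta'>0$ such that this is at most $\delta$ whenever $\ell'-\ell\le\delta'$. Run along the segment monotonically, from rest to rest, so slowly that $|\M\ddot v|_{\V^{-1}}\le\delta$. The action is at most
\[
\RR(w)+2\delta|w|_\V\le\E(t,x)-\E(t,x+w)+C\delta(\ell'-\ell).
\]

Since $\Gamma$ is closed, we can divide $[0,\Lambda]$ into finitely many intervals of the two kinds just treated: closures of components, and intervals of length at most $\delta'$ with endpoints in $\Gamma$. Concatenation gives an exact path from $(u^-(t),0)$ to $(u^+(t),0)$ with action at most $\Delta_u(t)+C\delta$. Apart from the short corrections of Lemma~\ref{lem:brake}, the piece corresponding to $[\ell,\ell']$ has length at most $\liminf_j\int_{s_j(\ell)}^{s_j(\ell')}\|\dot u_j\|_Z$, along one subsequence chosen for all components. The total length can thus be kept below $L$. Letting $\delta\to0$, we obtain $c_{\rm ex}(t;u^-(t),u^+(t))\le\Delta_u(t)$.
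\end{proof}

\section{Construction of the counterexample}\label{sec:counter}

We prove Theorem~\ref{thm:counter} by prescribing the motions first and fitting an energy to them afterwards.

\subsection{The motions}
Set $\varsigma:=1+\frac d2-\frac dp$. The assumption $\frac{2d}{d+2}<p<d$ means $0<\varsigma<\frac d2$. So we can choose $a$ with
\begin{equation}\label{exponent}
\frac1d<a<\frac1{2\varsigma}.
\end{equation}
For small $r_0$, the set $\Omega$ contains a family of disjoint balls, two of each radius $r_n:=r_02^{-an}$, $n\ge0$. On them we place rescaled copies $e_n^1,e_n^2$ of one smooth bump function, normalized in $L^2$. These functions are orthogonal for both $\M$ and $\V$, and $\|e_n^i\|_Z=Cr_n^{d/2}$, $\|e_n^i\|_U=Cr_n^{-\varsigma}$, where $\|u\|_U=\|\nabla u\|_{L^p}$. For $t\in[0,1]$ define
\[
g_n(t):=2^{-n/2}\big(\cos(2^nt)e_n^1+\sin(2^nt)e_n^2\big),\qquad w_j:=\sum_{n=0}^jg_n,\qquad w:=\sum_{n=0}^\infty g_n.
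\]
By \eqref{exponent}, $\sum_n\sup_t(\|g_n\|_U+\|\dot g_n\|_Z)<\infty$. Hence $w_j\to w$ in $C([0,1];U)\cap C^1([0,1];Z)$, and
\begin{equation}\label{Zbounds}
\|g_n\|_Z\le C2^{-n},\qquad\|\dot w_j\|_Z\le C,\qquad\|\ddot w_j\|_Z\le C2^j.
\end{equation}

Let $\kappa_n$ be the mean of the periodic function $\RR(\dot g_n)$ over a period. Then $\sum_n\kappa_n<\infty$, and $\psi_n(t):=\int_0^t\RR(\dot g_n)-\kappa_nt$ satisfies $|\psi_n|\le C2^{-n}$. The numbers $\beta_n:=|\dot g_n|_\V^2$ do not depend on $t$, and form a geometric sequence of ratio at least $2$. Put
\[
\eps_j:=\frac{1+\sum_{n>j}\kappa_n}{\sum_{n\le j}\beta_n}.
\]
This sequence is decreasing, $\eps_j\le C2^{-j}$, and $\eps_j/\eps_{j-1}\ge\theta_0$ for some $\theta_0>0$.

The friction force, potential force and potential energy required along $w_j$ are
\begin{gather*}
\eta_j:={\rm sign}(\dot w_j)\in\partial\RR(\dot w_j),\qquad\xi_j:=-\eps_j^2\ddot w_j-\eps_j\V\dot w_j-\eta_j,\\
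E_j(t):=-\int_0^t\big(\RR(\dot w_j)+\eps_j|\dot w_j|_\V^2\big)\d r=-\Big(1+\sum_{n\ge0}\kappa_n\Big)t-\sum_{n\le j}\psi_n(t).
\end{gather*}
Here ${\rm sign}\,0=0$, and the last equality uses the disjointness of the supports. Since $\eps_j^2|\ddot w_j|_W\le C2^{-j/2}$ and $\eps_j|\dot w_j|_\V\le C\sqrt{\eps_j}$, the forces $\xi_j(t)$ are uniformly bounded in $U^*$.

\begin{lemma}\label{lem:compat}
There is $\lambda>0$ such that, for all $j,k\ge0$ and $s,t\in[0,1]$,
\[
E_k(s)\ge E_j(t)+\la\xi_j(t),w_k(s)-w_j(t)\ra-\tfrac\lambda2|w_k(s)-w_j(t)|_W^2.
\]
\end{lemma}
\begin{proof}
Set $\delta:=s-t$, $i:=\min\{j,k\}$, $z:=w_k(s)-w_j(t)$ and $\varrho:=|\delta|+|2^{-j}-2^{-k}|$. By orthogonality,
\begin{gather}
|z|_W^2=\sum_{n\le i}2^{2-n}\sin^2(2^{n-1}\delta)+|2^{-j}-2^{-k}|,\label{snow}\\
\la\V\dot w_j(t),z\ra=\sum_{n\le i}\beta_n2^{-n}\sin(2^n\delta),\qquad\la\ddot w_j(t),z\ra=\sum_{n\le j}2^n-\sum_{n\le i}2^n\cos(2^n\delta)\ge0.\notag
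\end{gather}
So it suffices to prove that $\Theta\ge-C|z|_W^2$, where
\[
\Theta:=E_k(s)-E_j(t)+\la\eta_j(t),z\ra+\eps_j\sum_{n\le i}\beta_n2^{-n}\sin(2^n\delta).
\]
The functions $E_j$ are uniformly Lipschitz. From the bounds on $\psi_n$, \eqref{Zbounds} and $\eps_j\sum_{n\le j}\beta_n\le C$, we get $|\Theta|\le C\varrho$. There are three cases.

If $|\delta|\ge2^{-i}$, there is $n\le i$ with $1\le2^n|\delta|<2$. The corresponding term of \eqref{snow} is at least $2\sin^2(\frac12)|\delta|$. Hence $\varrho\le C|z|_W^2$.

If $|\delta|<2^{-i}$ and $j\ne k$, then $|2^{-j}-2^{-k}|\ge2^{-i-1}\ge|\delta|/2$. Hence $\varrho\le3|z|_W^2$.

If $j=k$ and $|\delta|<2^{-j}$, the term $n=j$ of \eqref{snow} gives $2^j\delta^2\le C|z|_W^2$. In this case
\[
\Theta=\int_t^s\big(\la\eta_j(t),\dot w_j(r)\ra-\RR(\dot w_j(r))\big)\d r+\eps_j\sum_{n\le j}\beta_n\big(2^{-n}\sin(2^n\delta)-\delta\big).
\]
The integrand vanishes at $r=t$, and it is $C2^j$-Lipschitz by \eqref{Zbounds}. Also $|2^{-n}\sin(2^n\delta)-\delta|\le2^j\delta^2$. Thus $|\Theta|\le C2^j\delta^2$.
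\end{proof}

\subsection{The energy}
Define
\[
\mc G(u):=\sup_{j\ge0,\ t\in[0,1]}\Big(E_j(t)+\la\xi_j(t),u-w_j(t)\ra-\tfrac\lambda2|u-w_j(t)|_W^2\Big).
\]
The function $\mc G+\frac\lambda2|\cdot|_W^2$ is a supremum of affine functions with bounded coefficients. So it is convex and Lipschitz on $U$. By Lemma~\ref{lem:compat}, $\mc G(w_j(t))=E_j(t)$ and $\xi_j(t)\in\partial\mc G(w_j(t))$.

Let $\mc K$ be the closed convex hull of all the points $w_j(t)$. It is compact in $U$, because $w_j\to w$ uniformly. For large constants $C_1$ and $C_2$, the energy
\[
\E(u):=\mc G(u)+C_1\dist_U^2(u,\mc K)+C_2
\]
is nonnegative and has bounded sublevels. It is Lipschitz on bounded sets and independent of time, and $\E+\frac\lambda2|\cdot|_W^2$ is convex. Since $U\cpt W$, conditions (E1)--(E7) and (E9) follow.

To check (E8), let $u_n\wto u$ and $\E(u_n)\to\E(u)$. Both $\mc G$ and the distance are weakly sequentially lower semicontinuous, so $\dist_U(u_n,\mc K)\to\dist_U(u,\mc K)$. Let $x_n\in\mc K$ be the point nearest to $u_n$. Any subsequence has a further subsequence with $x_n\to x\in\mc K$. Along it $u_n-x_n\wto u-x$ and $\lim\|u_n-x_n\|_U\le\|u-x\|_U$. By uniform convexity, $u_n\to u$.

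\begin{proof}[Proof of Theorem~\ref{thm:counter}]
The distance term is nonnegative and vanishes on $\mc K$. Hence $\xi_j(t)\in\partial\E(w_j(t))$ and $\E(w_j(t))=E_j(t)+C_2$. So $w_j$ solves \eqref{main} with $\eps=\eps_j$. Since $|\dot w_j|_W$ is constant, \eqref{EB} holds for every $t$.

For $\eps_j\le\eps<\eps_{j-1}$ put $u^\eps(t):=w_j(\eps_jt/\eps)$. As $\E$ is independent of time and $\RR$ is one-homogeneous, this is a dissipative dynamic solution with parameter $\eps$. Its data satisfy $u_0^\eps=w_j(0)\to w(0)$ in $U$ and $\eps u_1^\eps=\eps_j\dot w_j(0)\to0$ in $V$. Every limit has the form $u(t)=w(\theta t)$ with $\theta\in[\theta_0,1]$. Finally, $\eps_j|\dot w_j|_\V^2\to1$, so
\[
\E(w(t))-\E(w(0))=\lim_jE_j(t)=-\int_0^t\RR(\dot w)\d r-t=-V_\RR(w;0,t)-t.
\]
Replacing $t$ with $\theta t$ concludes the proof.
\end{proof}

\section{Discrete multiscale analysis}\label{sec:discrete}

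\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
The statements in question were derived from (A1)--(A4) alone. We verify these for $u_j:=u_{\tau_j,\eps_j}$ and $y_j:=y_{\tau_j,\eps_j}$, dropping the index $j$ from $\tau$ and $\eps$.

The Euler--Lagrange equation of the scheme is
\begin{equation}\label{EL}
\eps^2\M\frac{v^k-v^{k-1}}\tau+\eps\V v^k+\eta^k+\xi^k=0,\qquad\eta^k\in\partial\RR(v^k),\quad\xi^k\in\partial\E(t^k,u^k).
\end{equation}
Let $H^k:=\mc H_{t^k}(u^k,\eps v^k)$. Testing with $\tau v^k$ and using \eqref{subgrad} gives
\[
\delta^k:=H^{k-1}-H^k+\int_{t^{k-1}}^{t^k}\partial_t\E(r,u^{k-1})\d r+\tfrac\lambda2\tau^2|v^k|_W^2\ge\tau\big(\RR(v^k)+\eps|v^k|_\V^2\big).
\]
For small $\tau/\eps$, both $\max_kH^k$ and $\sum_k\tau(\RR(v^k)+\eps|v^k|_\V^2)$ are uniformly bounded \cite[Proposition~7.1]{RSS}. In particular,
\begin{equation}\label{steps}
\sum_{k\ge1}|u^k-u^{k-1}|_V^2\le C\tau/\eps\to0.
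\end{equation}

Let $m_j$ be piecewise affine, with $m_j(0)=0$ and increments $\delta^k$. The energy of $u_j$ is bounded by (E5), so (A1) holds. By (E2), (E4), \eqref{data} and \eqref{steps}, the function $H_j$ in \eqref{Hj} differs by $o(1)$ from the affine interpolant of the values $H^k$. Property (A2) then follows from (E5), \eqref{steps} and the convexity of the kinetic energy.

On $(t^{k-1},t^k]$ let $(\bar t_j,\bar u_j,\eta_j,\xi_j):=(t^k,u^k,\eta^k,\xi^k)$. We have
\[
\frac1\eps\int_0^{t^k}y_j\d r=u^k-u^0+\frac\tau2(v^0-v^k),\qquad\tau|v^k|_W\le C\frac\tau\eps\quad\text{for }k\ge0.
\]
Together with \eqref{EL} and \eqref{steps}, this gives (A4).

Finally, test \eqref{EL} with $\tau(u^k-x)$ and sum by parts over $n<k\le n'$. We obtain
\begin{align*}
\sum_k\tau\big(\E(t^k,u^k)-\Phi(t^k,u^k;x)\big)\le{}&\tfrac\eps2|u^n-x|_\V^2-\eps^2\big[\la\M v^k,u^k-x\ra\big]_{k=n}^{k=n'}\\
&+\eps^2\sum_k\tau\la\M v^{k-1},v^k\ra.
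\end{align*}
Since $\eps^2\sum_{k\ge0}\tau|v^k|_\M^2\le C(\tau+\eps)$, it follows that $\sum_k\tau(H^k-\Phi(t^k,u^k;x))\le C_x\eps$. Take for $t^n$ and $t^{n'}$ the nodes nearest to $s$ and $t$. The last sum differs from the integral in (A3) by at most $C_x\tau+o(1)(t-s)$. So (A3) holds as well.
\end{proof}

\appendix
\section{A nonsmooth chain-rule formula}\label{app}

We assume the first part of (SL), concerning $\A$, and write $\mc F(t,x):=\E(t,x)-\frac12\la\A x,x\ra$.

\begin{lemma}\label{lem:lip}
For each $M$ there is $C$ with the following property. If $\E(t,x)\le M$, $\|z\|_U\le M$ and $|z-x|_V\le1/C$, then $z\in D$ and $|\mc F(t,z)-\mc F(t,x)|\le C|z-x|_V$. If $U\cpt V$, then \textup{(E8)} holds.
\end{lemma}
\begin{proof}
Let $x_s:=x+s(z-x)$ for $s\in[0,1]$. We have $\frac12\la\A x_s,x_s\ra\le M'$, with $M'$ depending only on $M$. Let $C$ be the bound in (SL) for the level $M+M'+2$. By Lemma~\ref{lem:E7}, the map $s\mapsto\E(t,x_s)\in[0,+\infty]$ is continuous, and it is locally Lipschitz where finite. As long as it stays below $M+M'+2$, for a.e.\ $s$ and any $\xi_s\in\partial\E(t,x_s)$,
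\[
\Big|\frac{\mathrm d}{\mathrm ds}\mc F(t,x_s)\Big|=|\la\xi_s-\A x_s,z-x\ra|\le C|z-x|_V\le1.
\]
This gives $\E(t,x_s)\le M+M'+1$. So the threshold is never reached, and the estimate follows.

If $U\cpt V$ and $u_n\wto u\in D$, we deduce $\mc F(t,u_n)\to\mc F(t,u)$. Convergence of the energies then gives $\la\A(u_n-u),u_n-u\ra\to0$. Hence $u_n\to u$ in $U$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $(v,\xi)$ be a path with $\xi\in\partial\E(t,v)+\overline B^{Z^*}_\alpha$ almost everywhere. Then $(v,\dot v)$ is strongly continuous in $U\times W$, and
\[
\Big|\big[\mc H_t(v,\dot v)\big]_0^\sigma-\int_0^\sigma\la\M\ddot v+\xi,\dot v\ra\d r\Big|\le\alpha\int_0^\sigma\|\dot v\|_Z\d r.
\]
\end{lemma}
\begin{proof}
The quadratic part is classical; compare \cite{Str}. By (SL), $f:=\M\ddot v+\A v\in L^2(0,\sigma;V^*)$. Write $Q(v):=\frac12|\dot v|_\M^2+\frac12\la\A v,v\ra$. On $[0,\sigma']$, with $\sigma'<\sigma$, consider the averages $v_h(r):=\frac1h\int_r^{r+h}v$, and likewise $f_h$. They satisfy $\frac{\mathrm d}{\mathrm dr}Q(v_h)=\la f_h,\dot v_h\ra$, and the analogous identity holds for $v_h-v_{h'}$. Thus both the integral and the total variation of $Q(v_h-v_{h'})$ tend to $0$ as $h,h'\to0$. So $(v_h,\dot v_h)$ converges uniformly in $U\times W$, and the limit is $(v,\dot v)$ by weak continuity. Using backward averages near $\sigma$, we obtain strong continuity on $[0,\sigma]$ and
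\begin{equation}\label{quad}
[Q(v)]_0^\sigma=\int_0^\sigma\la\M\ddot v+\A v,\dot v\ra\d r.
\end{equation}

By Lemma~\ref{lem:lip}, the function $\mc F(t,v(\cdot))$ is absolutely continuous. Let $r$ be a point at which it is differentiable and $v$ is differentiable in $V$. Let $\widetilde\xi\in\partial\E(t,v(r))$ and $z\in U$. We compare $v(r+h)$ with $v(r)+hz$ by Lemma~\ref{lem:lip}, and then use \eqref{subgrad}. This gives
\[
\mc F(t,v(r+h))-\mc F(t,v(r))\ge h\la\widetilde\xi-\A v(r),z\ra-C|h|\,|z-\dot v(r)|_V-o(h),
\]
with $C$ independent of $z$. Let $h\to0$ from both sides, and then $z\to\dot v(r)$ in $V$. We find that the derivative equals $\la\widetilde\xi-\A v(r),\dot v(r)\ra$. For a.e.\ $r$ we may choose $\widetilde\xi$ with $\|\widetilde\xi-\xi(r)\|_{Z^*}\le\alpha$. Integrating and adding \eqref{quad} concludes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ago} {\sc V.~Agostiniani}, {\em Second order approximations of quasistatic evolution problems in finite dimension}, Discrete Contin. Dyn. Syst., 32 (2012), pp.~1125--1167.

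\bibitem{ARS} {\sc V.~Agostiniani, R.~Rossi and G.~Savar\'e}, {\em Singularly perturbed gradient flows and evolution of critical points in infinite dimensions}, arXiv:2603.17458 (2026).

\bibitem{Ass} {\sc P.~Assouad}, {\em Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France, 111 (1983), pp.~429--448.

\bibitem{Bacho} {\sc A.~Bacho}, {\em Abstract nonlinear evolution inclusions of second order with applications in visco-elasto-plasticity}, J. Differential Equations, 363 (2023), pp.~126--169.

\bibitem{Ball} {\sc J.~M.~Ball}, {\em Global attractors for damped semilinear wave equations}, Discrete Contin. Dyn. Syst., 10 (2004), pp.~31--52.

\bibitem{EM} {\sc M.~A.~Efendiev and A.~Mielke}, {\em On the rate-independent limit of systems with dry friction and small viscosity}, J. Convex Anal., 13 (2006), pp.~151--167.

\bibitem{GR} {\sc P.~Gidoni and F.~Riva}, {\em A vanishing inertia analysis for finite dimensional rate-independent systems with nonautonomous dissipation and an application to soft crawlers}, Calc. Var. Partial Differential Equations, 60 (2021), art.~191.

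\bibitem{MRS12} {\sc A.~Mielke, R.~Rossi and G.~Savar\'e}, {\em BV solutions and viscosity approximations of rate-independent systems}, ESAIM Control Optim. Calc. Var., 18 (2012), pp.~36--80.

\bibitem{MRS16} {\sc A.~Mielke, R.~Rossi and G.~Savar\'e}, {\em Balanced Viscosity (BV) solutions to infinite-dimensional rate-independent systems}, J. Eur. Math. Soc., 18 (2016), pp.~2107--2165.

\bibitem{MT} {\sc A.~Mielke and F.~Theil}, {\em On rate-independent hysteresis models}, NoDEA Nonlinear Differential Equations Appl., 11 (2004), pp.~151--189.

\bibitem{RSS1} {\sc F.~Riva, G.~Scilla and F.~Solombrino}, {\em The notions of Inertial Balanced Viscosity and Inertial Virtual Viscosity solution for rate-independent systems}, Adv. Calc. Var. (2023), doi:10.1515/acv-2021-0073.

\bibitem{RSS} {\sc F.~Riva, G.~Scilla and F.~Solombrino}, {\em Inertial Balanced Viscosity (IBV) solutions to infinite-dimensional rate-independent systems}, J. Funct. Anal., 288 (2025), art.~110830. Numbering refers to arXiv:2306.12248.

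\bibitem{SS} {\sc G.~Scilla and F.~Solombrino}, {\em A variational approach to the quasistatic limit of viscous dynamic evolutions in finite dimension}, J. Differential Equations, 267 (2019), pp.~6216--6264.

\bibitem{Str} {\sc W.~A.~Strauss}, {\em On continuity of functions with values in various Banach spaces}, Pacific J. Math., 19 (1966), pp.~543--551.

\bibitem{Whi} {\sc H.~Whitney}, {\em A function not constant on a connected set of critical points}, Duke Math. J., 1 (1935), pp.~514--517.

\end{thebibliography}
\end{document}
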